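# Next-to-leading BFKL evolution for Mueller-Navelet dijets with the outermost-jet selection resummed to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The next-to-leading logarithm (NLL) Balitsky-Fadin-Kuraev-Lipatov (BFKL) formula used for the Mueller-Navelet (MN) dijet cross section counts every jet pair, whereas the measurement keeps only the outermost pair. The resulting correction to the jet vertex was known at one loop. Here it is resummed to all orders in the leading logarithms of the intervals between the jets and the beams, and matched to the NLL cross section. Two-sided bounds on the resummed vertex are proved in closed form. At the BFKL saddle point, the selection lowers the leading small-$x$ coefficient of the vertex from 4.77 to 0.108. To all orders in these logarithms the MN vertex stays below 1.27 times its Born value, while the inclusive vertex develops a double pole. The effect on the ratios of cross sections at different collision energies is also derived.

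## I. INTRODUCTION

Jet production in quantum chromodynamics involves two kinds of large logarithms. Those of the hard scale are absorbed in the evolution of the parton distribution functions (PDFs) [1]. Those of the energy are summed by the BFKL equation [2], whose signatures have proved much harder to isolate.

Dijets with a large rapidity separation $\Delta y$ are a standard place to look for them [3]. Among jets with $p_\perp>p_{\perp\min}$ and $|y|<y_{\max}$, every pair is an *inclusive* dijet. Only the most forward and the most backward jet form the *MN* dijet [4]. The CMS experiment has measured both cross sections at $\sqrt s=2.76$ TeV [5].

Egorov and Kim [6] found that the NLL BFKL calculation agrees with the MN measurement, and they predicted the cross sections and their ratios at 8 and 13 TeV. Their calculation uses the next-to-leading order jet vertices [7–10] and the Brodsky-Fadin-Kim-Lipatov-Pivovarov (BFKLP) scale setting [11]. These vertices are integrated over any additional, more forward jet. They therefore describe the inclusive dijet.

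Colferai, Deganutti and Niccoli [12] noticed this mismatch and corrected it numerically at one loop. They found about 4% at $\Delta y\simeq3$–5. Kim and Pivovarov [4] had earlier summed the ladders between the jets and the beams at leading logarithmic (LL) accuracy, for the inclusive dijet. More recent work resums Sudakov logarithms of the initial-state radiation [13] and treats endpoint logarithms of the vertex [14]. To our knowledge, the MN selection itself has not been resummed in the NLL cross section. Yet for $y_{\max}=4.7$ and $\Delta y<4.7$, the two outer intervals together are longer than $\Delta y$.

The goal of this paper is to supply this resummation. The new results are the matched vertex (12), the all-order bounds (15)–(17), and their consequences (22)–(25). All calculations are analytic, and no new comparison with data is made.

In Sec. II, the MN cross section is derived. In Sec. III, the higher-order terms are bounded. In Sec. IV, the results are discussed, including the ratios at different energies.

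## II. NEXT-TO-LEADING LOGARITHMIC BFKL APPROACH WITH THE MUELLER-NAVELET SELECTION

Let the jets have transverse momenta $k_{1,2}$, rapidities $y_1>y_2$ and longitudinal fractions $x_{J1,J2}$. The MN selection forbids jets above $p_{\perp\min}$ in the outer intervals, whose lengths are
$$L_1=y_{\max}-y_1,\qquad L_2=y_{\max}+y_2 .$$
Transverse momenta are measured in units of $p_{\perp\min}$, and $\bar\alpha_s=C_A\alpha_s/\pi$.

In the notation of Refs. [6,10], the azimuthal coefficients of the cross section will be written as
$$
\mathcal C_n=\frac{x_{J1}x_{J2}}{|k_1||k_2|}\int d\nu\;e^{(Y-Y_0)\bar\alpha_s\chi(n,\nu)}\,\alpha_s^2\,c_1c_2\,Z_1Z_2\,\mathcal B ,
\tag{1}
$$
$$
\mathcal B=1+\frac{\bar\alpha_s\beta_0}{2N_c}\ell_R+\bar\alpha_s^2(Y-Y_0)\Big[\bar\chi+\frac{\beta_0}{4N_c}\chi\Big(\ell_R-\frac\chi2\Big)\Big],
\qquad \ell_R=\frac53+\ln\frac{\mu_R^2}{|k_1||k_2|}.
$$
Here $Y=\Delta y$ and $Y_0=\ln(s_0/|k_1||k_2|)$. The function $\chi(n,\nu)$ is the LL eigenvalue, and $\bar\chi$ is the $\beta_0$-independent NLL eigenvalue. The Born vertices are $c_{1,2}\propto(k_{1,2}^2)^{\pm i\nu-1/2}f^{\rm eff}(x_{J1,J2})$, with
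$$f^{\rm eff}=\frac{C_A}{C_F}f_g+f_q,\qquad X(x)\equiv xf^{\rm eff}(x),$$
where $f_q$ is the sum of all quark and antiquark densities. The cross section $d\sigma/dy_1dy_2d|k_1|d|k_2|$ equals $\mathcal C_0$.

The choice $Z_i=1+\bar\alpha_s\bar c_i^{(1)}/c_i$, with the one-loop vertex $\bar c^{(1)}_i$ of Refs. [9,10], reproduces Eq. (9) of Ref. [6] to NLL accuracy. The task is to find $Z_i$ for the MN selection. Only the first vertex is considered, since the second follows by $\nu\to-\nu$.

Two established results are used as input: NLL factorization of the dijet cross section [7], and LL high-energy factorization at leading twist [15].

### A. The selection at one loop

At NLL accuracy and fixed $x_J$, the fragmentation region contains at most two partons. The selection therefore affects only the real process $a\to b+c$. Parton $b$ is the tagged jet, with momentum $k$ and longitudinal fraction $\zeta$. Parton $c$ has momentum $p$ and fraction $\bar\zeta=1-\zeta$.

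The reggeized gluon carries $k+p$. Its eigenfunction, divided by the Born value, is $u(p/k)$, where transverse vectors are treated as complex numbers and
$$
u(z)=|1+z|^{2i\nu-1}\,e^{in\arg(1+z)} .
$$

The reggeized gluon can attach to $a$, $b$ or $c$. The amplitude is proportional to
$$T_a\Psi(-\zeta d)-T_b\Psi(-p)-T_c\Psi(k),$$
where $\Psi(v)=v/|v|^2$, $d=p-\xi k$, $\xi=\bar\zeta/\zeta$, and the color charges obey $T_a=T_b+T_c$. Squaring it with $|\Psi(v)-\Psi(v')|^2=|v-v'|^2/(|v|^2|v'|^2)$ gives the real contribution to $f^{\rm eff}(x_J)Z$:
$$
\frac{\alpha_s}{2\pi C_F}\int\frac{d\zeta}{\zeta}P_{ba}(\zeta)f_a\Big(\frac{x_J}{\zeta}\Big)\int\frac{d^2p}{\pi}\,u\Big(\frac pk\Big)\Big[\frac{A\,\xi^2k^2}{p^2d^2}+\frac{B}{d^2}+\frac{C}{p^2}\Big].
\tag{2}
$$
The color factors are
$$2A=C_a+C_b-C_c,\qquad 2B=C_a+C_c-C_b,\qquad 2C=C_b+C_c-C_a,$$
and $P_{ba}$ are the unregularized splitting functions. The channel $g\to q\bar q$ carries a factor $2n_f$. Equation (2) is the known real vertex [7,8]. For $a=q$ it coincides with Eqs. (38) and (41) of Ref. [8].

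Put $p/k=re^{i\phi}$, and let $\eta$ be the rapidity of $c$ minus that of $b$. Then
$$\xi=re^\eta,\qquad |d\zeta|/\zeta=\bar\zeta\,d\eta,\qquad d^2=2p^2e^\eta(\cosh\eta-\cos\phi).$$
The square bracket in Eq. (2) becomes $W/p^2$, with
$$
W=\frac{Ae^{\eta}+Be^{-\eta}}{2(\cosh\eta-\cos\phi)}+C .
$$

For $k_t$-type jets of radius $R$, the event is rejected when $|p|>1$, $0<\eta<L$ and $\eta^2+\phi^2>R^2$. Hence one must subtract from $Z$
$$
v=\frac{\alpha_s}{2\pi C_Ff^{\rm eff}(x_J)}\sum_{a,b}\int_{1/|k|}^\infty\!\frac{2dr}{r}\int_0^L\!d\eta\int_{-\pi}^{\pi}\!\frac{d\phi}{2\pi}\,
\theta(\eta^2+\phi^2-R^2)\,u(re^{i\phi})\,W\,\bar\zeta P_{ba}(\zeta)f_a\Big(\frac{x_J}\zeta\Big),
\tag{3}
$$
where $\zeta=1/(1+re^\eta)$ and the PDFs vanish for $x>1$.

The region of integration contains no soft or collinear singularity. It does not overlap the region $\eta\to-\infty$ assigned to the Green's function, so $v$ does not depend on $s_0$. Equation (3) is an explicit form of the correction evaluated in Ref. [12], and no priority is claimed for it.

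For $\eta\gg1$ only $b=g$ survives, with $P_{ga}\to2C_a/\zeta$ and $W\to C_A$. The leading logarithm of $v$ is therefore
$$
v\to\bar\alpha_s\Lambda\int_{|p|>1}\frac{d^2p}{\pi p^2}\,u\Big(\frac pk\Big),
\qquad
\Lambda=\int_0^Ld\eta\,\frac{X(x_Je^\eta)}{X(x_J)} .
\tag{4}
$$
This term is not suppressed when $\bar\alpha_s\Lambda\sim1$, and it then has to be resummed.

### B. The selection to all orders

Write $\langle f,g\rangle=\int d^2q\,fg/\pi$. Following Ref. [16], the LL kernel is split into unresolved and resolved parts:
$$
K=H+J,\qquad H=E-\ln q^2,
\tag{5}
$$
$$
Ef(q)=\int_{|p|<1}\frac{d^2p}{\pi p^2}\,[f(q-p)-f(q)],\qquad
Jf(q)=\int_{|p|>1}\frac{d^2p}{\pi p^2}\,f(q-p).
$$
All these operators are symmetric. The operator $J$ is convolution with $j(p)=\theta(|p|-1)/p^2$. For $0<{\rm Re}\,\gamma<1$,
$$K(q^2)^{\gamma-1}=\chi(\gamma)(q^2)^{\gamma-1},\qquad \chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma).$$

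The Green's function $G_t=e^{tK}$ is a sum over ladders with positive weights [17]. At LL accuracy each rung is a separate jet. The ladders without a resolved rung sum to $U_t=e^{tH}$, which is given by
$$
U_tf(q)=\Big\langle\!\Big\langle f(q+Q_t)\exp\Big[-\int_0^tds\,\ln|q+Q_s|^2\Big]\Big\rangle\!\Big\rangle .
\tag{6}
$$
Here $Q_s$ is the accumulated recoil of rungs emitted independently with density $ds\,d^2p/(\pi p^2)$ and $|p|<1$. The double brackets denote the average over these rungs.

Every other ladder has a unique innermost resolved rung and a unique outermost one. Classifying the ladders in these two ways gives
$$
G_t=U_t+\int_0^tds\,U_sJG_{t-s}=U_t+\int_0^tds\,G_{t-s}JU_s .
\tag{7}
$$
In particular $0\le U_t\le G_t$, as kernels.

The inclusive unintegrated density is known from Ref. [15]. Let $X(x,\mu_F)=\int\frac{d\omega}{2\pi i}x^{-\omega}X_\omega$ in the $\overline{\rm MS}$ scheme. At LL accuracy and leading twist,
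$$
\mathcal F(x,q)=\int\frac{d\omega}{2\pi i}\,x^{-\omega}X_\omega\,\mathcal N(\gamma)\,\mu_F^{-2\gamma}F_\gamma(q),
\qquad F_\gamma=\gamma(q^2)^{\gamma-1}.
\tag{8}
$$
The anomalous dimension $\gamma=\bar\alpha_s/\omega+O(\bar\alpha_s^4/\omega^4)$ solves
$$\chi(\gamma)=\omega/\bar\alpha_s\equiv w .$$
The scheme factor $\mathcal N=1+\frac83\zeta(3)\gamma^3+\dots$ is the function called $R_N$ in Ref. [15]. The Born term, including that of the quarks, is the limit $F_\gamma\to\pi\delta^2(q)$ as $\gamma\to0$.

Now classify the rejected events by their innermost forbidden jet, which lies a distance $\eta=s/\bar\alpha_s$ from the tagged jet.

- Beyond that jet nothing is restricted. The density there is $\mathcal F(x_Je^\eta,q)$, which supplies a factor $e^{-\omega\eta}=e^{-sw}$.
- The jet itself is emitted by $J$.
- The remaining interval has no resolved rung and is described by $U_s$.

The selection therefore replaces $F_\gamma$ in Eq. (8) by
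$$
F(t)=F_\gamma-D(t),\qquad D(t)=\int_0^tds\,e^{-sw}\,U_sJF_\gamma,\qquad t=\bar\alpha_sL .
\tag{9}
$$
By Eq. (7), this is the same as $F(t)=e^{-tw}U_tF_\gamma$. The resummed vertex, relative to the Born one, is
$$
S=\mathcal N(\gamma)\,\mu_F^{-2\gamma}\,\big[(k^2)^\gamma h(\gamma)-\langle u,D(t)\rangle\big],
\tag{10}
$$
where $u$ stands for $u(q/k)$. The first term is $\langle u,F_\gamma\rangle$, a complex beta integral:
$$
h(\gamma)=\frac{\Gamma(1+\gamma)\,\Gamma(\frac{n+1}2+i\nu)\,\Gamma(\frac{n+1}2-i\nu-\gamma)}{\Gamma(1-\gamma)\,\Gamma(\frac{n+1}2-i\nu)\,\Gamma(\frac{n+1}2+i\nu+\gamma)} .
$$
It describes the adjacent Pomeron of Ref. [4]. The second term is the MN selection.

The second term brings no new divergence. For $0<{\rm Re}\,\gamma<b<1/2$, the function $JF_\gamma$ is bounded at small $q$ and is $O(|q|^{2{\rm Re}\gamma-2}\ln|q|)$ at large $q$. So $|JF_\gamma|\le{\rm const}\,(q^2)^{b-1}$, and $U_s\le G_s$ gives
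$$|U_sJF_\gamma|\le{\rm const}\;e^{s\chi(b)}(q^2)^{b-1}.$$
This is integrable against $|u|$. Taking $b$ close to $1/2$ shows that the $s$ integral converges even for $t=\infty$, provided ${\rm Re}\,w>\chi_0\equiv4\ln2$.

### C. Matching

Through first order in $\bar\alpha_s$, Eq. (10) gives
$$
S_1=1+\frac{\bar\alpha_s}{\omega}\Big[\ln\frac{k^2}{\mu_F^2}+\chi(n,\nu)-(1-e^{-\omega L})\langle u,j\rangle\Big].
\tag{11}
$$
The last term is the Mellin transform of Eq. (4). The first two terms in the bracket are the $\zeta\to0$ limit of Eq. (2). In that limit the $p$ integral is $\int d^2p\,u/(\pi p^2)$, and collinear subtraction turns it into $\ln(k^2/\mu_F^2)+\chi(n,\nu)$.

Thus $S_1$ is exactly the overlap between the one-loop vertex and the resummed one. The MN cross section is Eq. (1) with
$$
\boxed{\;Z=1+\bar\alpha_s\frac{\bar c^{(1)}}{c}-v+\frac1{X(x_J)}\int\frac{d\omega}{2\pi i}\,x_J^{-\omega}X_\omega\,(S-S_1)\;}
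\tag{12}
$$

At fixed $x_J$ the last term is $O(\alpha_s^2)$ and does not contain $\Delta y$. The result therefore has NLL accuracy in $\Delta y$ for the measured observable.

Since $Z_1Z_2$ is kept as a product, the result also contains every term $\bar\alpha_s^m\Delta y^{m_0}\ell_1^{m_1}\ell_2^{m_2}$ with $m_0+m_1+m_2=m$. Here $\ell_i$ stands for $L_i$ or $\ln(1/x_{Ji})$.

Dropping the last term gives the accuracy of Ref. [12]. Dropping $v$ as well gives that of Ref. [6]. The new terms contain no $\beta_0$, so the BFKLP scales of Refs. [6,10] are unchanged.

## III. ANALYTIC CALCULATIONS AND THEORETICAL UNCERTAINTY

The size of the resummed terms can be controlled without solving Eq. (6). In this section $\mu_F=p_{\perp\min}$, and $\mathcal N$ is absorbed into the PDF, as in the $Q_0$ scheme [18]. The factor $\mathcal N$ is common to the inclusive and MN vertices and cancels in their ratio.

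Consider real moments $\omega>\bar\alpha_s\chi_0$, that is, $0<\gamma<1/2$. They describe densities $X\propto x^{-\omega}$. The cross section at large $\Delta y$ is governed by $n=\nu=0$.

At LL accuracy the dependence of $x_J$ on $|k|$ can be neglected. The vertex integrated over $|k|>1$ and normalized to its Born value is then
$$
V(\gamma,t)=\tfrac12\langle\varphi,JF(t)\rangle,\qquad \varphi(q)=1/|q| .
\tag{13}
$$
The inclusive vertex is the case $t=0$:
$$
V^{\rm incl}(\gamma)=\frac{1}{1-2\gamma}\,\frac{\Gamma(1+\gamma)\,\Gamma(\frac12-\gamma)}{\Gamma(1-\gamma)\,\Gamma(\frac12+\gamma)} .
\tag{14}
$$

**Bounds.** *For $0<\gamma<1/2$, $w=\chi(\gamma)$ and $0<t\le\infty$,*
$$
\gamma\big[(q^2)^{\gamma-1}-(q^2)^{-\gamma}\big]\,\theta(1-|q|)\;\le\;F(t)\;\le\;F_\gamma ,
\tag{15}
$$
$$
\frac{1-2\gamma}{1-\gamma}\;\le\;V(\gamma,t)\;\le\;\frac{\gamma\,(w-\chi_0)}{(\frac12-\gamma)\,\big(1-e^{-t(w-\chi_0)}\big)} .
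\tag{16}
$$
*For $t=\infty$, in addition,*
$$
\langle1,F(\infty)\rangle\le\frac1{\gamma w}\le1,\qquad
V(\gamma,\infty)\le\frac{2\ln2-\frac18}{\gamma w}<1.27 .
\tag{17}
$$

The proof uses the comparison principle that is standard for Markov generators. By Eq. (9), $F(t)$ is non-negative and decreases with $t$. This gives the upper bound in Eq. (15) and the existence of $F(\infty)$.

*Step 1: two series.* For $0<\beta<1$, let
$$f_\beta=(q^2)^{-\beta},\qquad b_l(\beta)=\Big[\frac{\Gamma(\beta+l)}{\Gamma(\beta)\,l!}\Big]^2 .$$
The azimuthal average of $|q-p|^{-2\beta}$ is $(q_>^2)^{-\beta}\sum_lb_l(\beta)(q_<^2/q_>^2)^l$, where $q_>$ and $q_<$ are the larger and smaller of $|q|$ and $|p|$. Integration over $p$ gives
$$
Jf_\beta=\sum_{l\ge0}\frac{b_l(\beta)\,q^{2l}}{l+\beta}\quad(|q|\le1),\qquad
Ef_\beta=f_\beta\sum_{l\ge1}\frac{b_l(\beta)}{l\,q^{2l}}\quad(|q|\ge1).
\tag{18}
$$
At $|q|=1$, the eigenvalue equation $Kf_\beta=\chi(\beta)f_\beta$ becomes
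$$
\sum_{l\ge0}\frac{b_l(\beta)}{l+\beta}=\chi(\beta)-\sum_{l\ge1}\frac{b_l(\beta)}{l}.
\tag{19}
$$

*Step 2: $Jf_\gamma\ge Jf_{1-\gamma}$ for $|q|\le1$.* For $l\ge1$, both $b_l(\beta)$ and $b_l(\beta)/(l+\beta)$ increase with $\beta$. For the latter, the logarithmic derivative is $2\sum_{i=0}^{l-1}(\beta+i)^{-1}-(l+\beta)^{-1}>0$.

Hence every non-constant term in the series for $Jf_\gamma-Jf_{1-\gamma}$ is negative, and the minimum is reached at $|q|=1$. By Eq. (19) and $\chi(\gamma)=\chi(1-\gamma)$, this minimum equals
$$\sum_{l\ge1}\frac{b_l(1-\gamma)-b_l(\gamma)}{l}>0 .$$

*Step 3: proof of Eq. (15).* Define
$$M=\gamma\min(f_\gamma,f_{1-\gamma}).$$
It equals $\gamma f_\gamma$ for $|q|\le1$ and $F_\gamma$ for $|q|\ge1$.

At a given $q$, let $f$ be the branch that coincides with $M$. Since $M\le f$ everywhere and the real-emission part of $H$ is positive, $HM(q)\le Hf(q)$. Both branches satisfy $Kf=wf$. Therefore
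$$(w-H)M(q)\ \ge\ (w-H)f(q)=Jf(q)\ \ge\ JF_\gamma(q).$$
The last inequality is an equality for $|q|\ge1$ and is Step 2 for $|q|<1$.

The function $M$ is locally Lipschitz away from the origin, and $M$ and $|HM|$ are bounded by sums of powers $f_\beta$ with $0<\beta<1$. So $U_s$ may be applied and the result integrated over $s$:
$$
D(t)\le\int_0^tds\,e^{-sw}U_s(w-H)M=M-e^{-tw}U_tM\le M .
\tag{20}
$$
Then $F(t)\ge F_\gamma-M$, which is the lower bound in Eq. (15).

*Step 4: proof of Eq. (16).* By Eq. (18), $J\varphi\ge2$ for $|q|\le1$. Together with Eq. (15), this gives
$$
V=\tfrac12\langle J\varphi,F(t)\rangle\ge\gamma\int_0^1dz\,(z^{\gamma-1}-z^{-\gamma})=\frac{1-2\gamma}{1-\gamma}.
$$

For the upper bound, the second form of Eq. (7) gives
$$D(t)=\int_0^tds\,e^{-(t-s)w}G_{t-s}JF(s).$$
Pair this with $\varphi$. Since $G_s\varphi=e^{s\chi_0}\varphi$ and $V(\gamma,s)\ge V(\gamma,t)$ for $s\le t$,
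$$
\langle\varphi,D(t)\rangle\ge2V(\gamma,t)\,\frac{1-e^{-t(w-\chi_0)}}{w-\chi_0}.
$$
By Eq. (20), the left side is at most $\langle\varphi,M\rangle=2\gamma/(\frac12-\gamma)$. This proves the upper bound for finite $t$, and the case $t=\infty$ follows by monotone convergence.

*Step 5: proof of Eq. (17).* Let $g=e^{-\varepsilon|q|}$. For $|p|<1$ one has $|g(q-p)-g(q)|\le g(q)|p|(e^\varepsilon-1)$, and so $|Eg|\le2(e^\varepsilon-1)g$.

The function $\langle g,F(t)\rangle$ is monotone and bounded. Its derivative is $\langle(H-w)g,F(t)\rangle$, which has a limit as $t\to\infty$ by dominated convergence. That limit must vanish. Using $F(\infty)\le F_\gamma$ where $\ln q^2<0$, one finds
$$
\big[w-2(e^\varepsilon-1)\big]\langle g,F(\infty)\rangle\le-\langle g\ln q^2,F(\infty)\rangle\le-\int_0^1dz\,\gamma z^{\gamma-1}\ln z=\frac1\gamma .
$$
The limit $\varepsilon\to0$ gives the first bound in Eq. (17). Note that $\gamma\chi(\gamma)=1+2\sum_{l\ge1}\zeta(2l+1)\gamma^{2l+1}\ge1$.

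It remains to bound $J\varphi$. For $|q|\le1$, Eq. (18) gives
$$
J\varphi\le J\varphi\big|_{|q|=1}=\frac4\pi\int_0^1\mathbf K(z)\,dz=\frac{8G_{\rm C}}{\pi}=2.332\ldots,
\tag{21}
$$
where $\mathbf K$ is the complete elliptic integral of modulus $z$ and $G_{\rm C}=0.91597$ is Catalan's constant.

For $|q|\ge1$, the equation $K\varphi=\chi_0\varphi$ and the $l=1$ term of $E\varphi$ give
$$J\varphi\le\frac{\chi_0+\ln q^2}{|q|}-\frac1{4|q|^3}.$$
The derivative of the right side with respect to $|q|$ is at most $(\frac{11}4-4\ln2)/q^2<0$. Hence $J\varphi\le4\ln2-\frac14=2.522\ldots$ everywhere. Finally $V\le\frac12\sup(J\varphi)\,\langle1,F(\infty)\rangle$, which completes the proof. ∎

## IV. RESULTS AND DISCUSSION

For $y_{\max}=4.7$ and $p_{\perp\min}=35$ GeV, the edge of the acceptance corresponds to $p_{\perp\min}e^{y_{\max}}/\sqrt s=1.39$, 0.48 and 0.30 at $\sqrt s=2.76$, 8 and 13 TeV. For 20 GeV the values are 0.80, 0.27 and 0.17. The region beyond the acceptance thus carries no large logarithm, and the relevant LL vertex is $V^{\rm MN}=V(\gamma,\infty)$.

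**The first logarithm.** At lowest order $D(\infty)=(\bar\alpha_s/\omega)j$, so the selection subtracts $(\bar\alpha_s/\omega)\frac12\langle\varphi,Jj\rangle$ from $V$. The integrand is symmetric in the two jets. Ordering their momenta and using Eq. (21),
$$
\tfrac12\langle\varphi,Jj\rangle=\int_1^\infty\frac{dp^2}{p^2}\,\frac{1}{|p|}\,\frac{8G_{\rm C}}\pi=\frac{16G_{\rm C}}\pi .
$$
Together with the expansion of Eq. (14), this gives
$$
\begin{aligned}
V^{\rm incl}&=1+(2+4\ln2)\frac{\bar\alpha_s}\omega+\dots=1+4.773\,\frac{\bar\alpha_s}\omega+\dots,\\
V^{\rm MN}&=1+\Big(2+4\ln2-\frac{16G_{\rm C}}\pi\Big)\frac{\bar\alpha_s}\omega+\dots=1+0.108\,\frac{\bar\alpha_s}\omega+\dots
\end{aligned}
\tag{22}
$$

At $\mu_F=p_{\perp\min}$, about 98% of the leading small-$x$ term of the inclusive vertex is therefore absent from the measured observable. A general $\mu_F$ shifts both coefficients by $-\ln(\mu_F^2/p_{\perp\min}^2)$. The term vanishes at $\mu_F\simeq10.9\,p_{\perp\min}$ for the inclusive dijet, and at $\mu_F\simeq1.06\,p_{\perp\min}$ for the MN dijet.

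**All orders.** Table I evaluates Eqs. (14), (16), (17) and (22).

*TABLE I. The LL vertex relative to its Born value. The bounds are rounded outward.*

| $\gamma$ | $\bar\alpha_s/\omega$ | Inclusive, one loop | Inclusive, all orders | MN, one loop | MN, all orders |
|---|---|---|---|---|---|
| 1/6 | 0.165 | 1.79 | 2.44 | 1.02 | 0.80–1.25 |
| 1/4 | 0.240 | 2.15 | 4.38 | 1.03 | 0.66–1.22 |
| 1/3 | 0.303 | 2.45 | 9.76 | 1.03 | 0.50–1.05 |
| 2/5 | 0.339 | 2.62 | 26.5 | 1.04 | 0.33–0.70 |

The one-loop inclusive vertex, which is the one used in Ref. [6], lies above the allowed MN range in every row. The one-loop MN vertex lies inside the range in the first three rows and outside it in the last. So the one-loop correction of Ref. [12] is not sufficient near the Pomeron singularity.

Indeed, put $\delta=\frac12-\gamma\to0$, so that $w-\chi_0\simeq14\zeta(3)\delta^2$. Then
$$
V^{\rm incl}\simeq\frac1{4\delta^2},\qquad
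4\delta\,[1+O(\delta)]\le V^{\rm MN}\le7\zeta(3)\,\delta\,[1+O(\delta)] .
\tag{23}
$$
The selection turns the double pole into a linear zero.

**The cross section.** For power-law densities, the LL cross section divided by the Born one is
$$\mathcal K=\langle JF_1,G_\tau JF_2\rangle,\qquad \tau=\bar\alpha_s\Delta y,$$
where $F_{1,2}$ are the densities (9) on the two sides. Without outer ladders this is the original MN factor $\mathcal K_0=\langle j,G_\tau j\rangle$.

In the $\nu$ representation the two vertices are bounded and continuous, and $\chi(0,\nu)$ has its only maximum at $\nu=0$. Laplace's method then gives $\mathcal K/\mathcal K_0\to V_1V_2$ as $\tau\to\infty$.

There is also a bound valid at every $\Delta y$. In the $L^2$ norm, $\|G_\tau\|=e^{\tau\chi_0}$ and $\|j\|=1$. Young's inequality gives $\|JF\|\le\langle1,F\rangle$. For $t=\infty$ on both sides, Eq. (17) then yields
$$
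\mathcal K^{\rm MN}\le\frac{e^{4\ln2\,\bar\alpha_s\Delta y}}{\gamma_1\chi(\gamma_1)\,\gamma_2\chi(\gamma_2)}\le e^{4\ln2\,\bar\alpha_s\Delta y}.
\tag{24}
$$
The outer ladders cannot lift the MN cross section above the bare Pomeron growth. The inclusive factor has no such bound, since it diverges as $\gamma_1+\gamma_2\to1$.

**Ratios at different energies.** Let $R_{s'/s}$ be the ratio of the cross sections at $s'>s$, taken at fixed $y_{1,2}$, $p_{\perp\min}$ and $\mu_F$. To first order in the outer logarithms and to all orders in $\tau$, Eq. (4) gives
$$
\frac{R^{\rm MN}_{s'/s}}{R^{\rm incl}_{s'/s}}=1-\bar\alpha_s\,\kappa(\tau)\sum_{i=1,2}\big[\Lambda_i(s')-\Lambda_i(s)\big],
\qquad
\kappa(\tau)=\frac{\langle Jj,G_\tau j\rangle}{\langle j,G_\tau j\rangle}.
\tag{25}
$$
The coefficient $\kappa$ is positive, and it tends to $16G_{\rm C}/\pi=4.665$ at large $\tau$.

Suppose that $\ln X$ is concave in $\ln x$, as it is for $X\propto x^{-\lambda}(1-x)^N$ with $N>0$. Then $X(xe^\eta)/X(x)$ does not decrease when $x$ is lowered, so $\Lambda_i(s')\ge\Lambda_i(s)$. At this order the inclusive calculation therefore overestimates the energy growth of the MN cross section. The difference is a leading logarithm of the collision energy, and it does not cancel in the ratio.

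**Limitations.** Equations (13)–(25) hold in the LL approximation with fixed coupling. At the LHC, terms without a small-$x$ enhancement also matter, so Table I is not an estimate of the LHC cross sections. Equation (12) includes those terms at one loop, where Ref. [12] found a correction of a few percent. Its numerical evaluation with fitted PDFs is not carried out here. Sudakov logarithms, threshold logarithms and the exchange of several ladders are not resummed.

## V. SUMMARY

The Mueller-Navelet cross section has been derived for the outermost-jet selection used in the experiment. Equations (1) and (12) have NLL accuracy in $\Delta y$ and sum the leading logarithms of both outer intervals to all orders. The formula of Ref. [6] and the one-loop correction of Ref. [12] are their first two approximations.

The resummed vertex obeys the closed-form bounds (16) and (17). The selection removes almost all of the first small-$x$ logarithm of the inclusive vertex and eliminates its double pole. For log-concave PDFs, it also slows the energy growth of the cross section at first order. Since the inclusive and MN cross sections can be measured on the same sample [5], their ratio at several LHC energies would test this resummation directly.
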